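\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Rep}{Re}
\DeclareMathOperator{\Imp}{Im}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title[Speiser's theorem for higher derivatives]
{Speiser's theorem for higher derivatives of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26, 11M41, 30C15}
\keywords{Automorphic $L$-function, higher derivatives, zeros,
Speiser's theorem}

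\begin{abstract}
Speiser's theorem expresses the Riemann hypothesis through the zeros of
the first derivative. For higher derivatives, Levinson and Montgomery
proved one of the two implications. We prove a converse for every
derivative of every entire automorphic $L$-function, uniformly in the
analytic conductor $\mathfrak q$. A zero of $L(s)$ at distance at least
$C_0k/\log\mathfrak q$ to the left of the critical line forces
$L^{(k)}(s)$ to vanish nearby, on the same side. Among functions with a
functional equation this threshold is optimal up to the absolute constant
$C_0$, and for $k=2$ the exact threshold is $2\sqrt2/\log\mathfrak q$.
For each fixed $k$ we deduce a criterion for the grand Riemann hypothesis
on $\GL_n$ in terms of $k$-th derivatives.
\end{abstract}
\maketitle

\section{Introduction}
Let $L(s)$ be an $L$-function and let $k$ be a positive integer. We ask
what the zeros of $L^{(k)}(s)$ in $\Rep(s)<1/2$ tell us about the zeros
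of $L(s)$.

For $k=1$ the answer is classical. Speiser \cite{Sp} showed that the
Riemann hypothesis holds exactly when $\zeta'(s)\neq0$ in
$0<\Rep(s)<1/2$. Levinson and Montgomery \cite[Theorem 1]{LM} made this
quantitative, and Garunk\v{s}tis and \v{S}im\.{e}nas \cite{GS} treated
the extended Selberg class. For Dirichlet $L$-functions of large
conductor, Y\i ld\i r\i m \cite{Yi1} and Akatsuka and Suriajaya \cite{AS}
proved the two halves of an exact criterion.

For $k\geq2$ the known results go from the function to its derivatives.
The Riemann hypothesis implies that $\zeta^{(k)}(s)$ has only finitely
many non-real zeros in $\Rep(s)<1/2$ (see \cite[Theorem 7]{LM}), and that
$\zeta''(s)$ and $\zeta'''(s)$ have no zeros in $0\leq\Rep(s)<1/2$ (see
\cite{Yi2}). We know of no earlier converse for any $k\geq2$. The converse
for $k=1$ uses the sign of $\Rep(L'/L)$ on the critical line, which the
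functional equation dictates. It does not dictate the sign of
$\Rep(L''/L')$.

Following Alp\"oge's construction, a proof of the Riemann hypothesis for
all Dirichlet $L$-functions has recently been announced; see \cite{Li}.
The question above is therefore of interest mainly in higher rank, and we
work in a class which covers that case. Our proofs do not use \cite{Li}.

For $d\in\Z_{\geq0}$ and $B\geq1$ let $\F(d,B)$ be the set of entire
functions $L(s)$ of finite order with the following two properties.
\begin{enumerate}
\item[(a)] $B^{-1}\leq|L(s)|\leq B$ for $\Rep(s)\geq2$.
\item[(b)] $L(s)=X(s)\overline{L(1-\overline{s})}$, where
\[
X(s)=\omega q^{\frac12-s}\prod_{j=1}^d
\frac{\Gamma_{\R}(1-s+\overline{\mu_j})}{\Gamma_{\R}(s+\mu_j)},
\qquad \Gamma_{\R}(s)=\pi^{-s/2}\Gamma(s/2),
\]
with $|\omega|=1$, $q\geq1$ and $\Rep(\mu_j)\geq-\frac12+\frac1{d^2+1}$.
\end{enumerate}
We call $d$ the degree and $q$ the conductor. The logarithm of the
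analytic conductor $\mathfrak q$ at height $t$ is
\[
\ell(t):=\log q+\sum_{j=1}^d\log(|it+\mu_j|+3).
\]
Let $\pi$ be a unitary cuspidal automorphic representation of $\GL_n$ over
a number field $F$, and suppose that $L(s,\pi)$ is entire, as it always is
for $n\geq2$. Then $L(s,\pi)\in\F(d,\zeta(3/2)^d)$ with $d=n[F:\Q]$. See
\cite[\S5.12]{IK}, and \cite{LRS,MS} for the bounds on the local
parameters.

The zeros of $X(s)$ are called the \emph{trivial zeros} of $L(s)$. With
$\eta:=1/(4d^2+4)$, they lie in $\Rep(s)\leq\frac12-4\eta$. By the
pigeonhole principle we can fix $a=a(L)\in[2,3]$ such that none of them
lies in $|\Rep(s)+a|<2\eta$. By a \emph{left zero} of $L(s)$ or of
$L^{(k)}(s)$ we mean a zero in the strip $-a<\Rep(s)<1/2$. We say that
$L(s)$ satisfies the Riemann hypothesis if it has no zeros in
$\Rep(s)>1/2$. Equivalently, its left zeros are precisely the trivial
zeros in that strip.

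For $s=\sigma+it$ and $H>0$ we put
\[
S_k(s;H):=\sum_{|\gamma_k-t|\leq H}\frac1{|s-\rho_k|},
\]
where $\rho_k=\beta_k+i\gamma_k$ runs over the left zeros of $L^{(k)}(s)$.
Our main result is unconditional.

\begin{Theorem}\label{Thm1}
There is an absolute constant $C_0$ with the following property. Given
$d$, $B$ and $k\geq1$, there are positive numbers $H$, $\varepsilon$ and
$\ell_0$ such that, for every $L\in\F(d,B)$, every left zero
$\rho=\beta+i\gamma$ of $L(s)$ with
\begin{equation}\label{eq:deep}
\ell(\gamma)\geq\ell_0,\qquad
\frac12-\beta\geq\frac{C_0k}{\ell(\gamma)}
\end{equation}
satisfies
\[
S_k(\rho;H)>\varepsilon\,\ell(\gamma).
\]
In particular, $L^{(k)}(s)$ has a left zero with
$|\gamma_k-\gamma|\leq H$.
\end{Theorem}

For $k\geq2$ the restriction on $\beta$ cannot be dropped, and its order
of magnitude is correct in both $k$ and $\ell(\gamma)$. For $k=2$ we find
the best constant.

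\begin{Theorem}\label{Thm2}
The threshold in \eqref{eq:deep} has the following properties.
\begin{enumerate}
\item[(1)] For $k=2$ the number $C_0k$ may be replaced by any fixed number
greater than $2\sqrt2$. The numbers $H$, $\varepsilon$ and $\ell_0$ then
depend on this choice too.
\item[(2)] Let $k\geq2$ and $0<\Delta<\sqrt{k(k-1)}$. There are Dirichlet
polynomials $L\in\F(0,2)$ of arbitrarily large conductor $q$ which vanish
at $s=\frac12-2\Delta/\log q$, although $L^{(k)}(s)\neq0$ in
$\Rep(s)\leq1/2$.
\end{enumerate}
\end{Theorem}

For a fixed function, Theorem \ref{Thm1} gives the following converse of
the theorem of Levinson and Montgomery.

\begin{Theorem}\label{Thm3}
Let $d\geq1$, $k\geq1$ and $L\in\F(d,B)$. Suppose that $L^{(k)}(s)$ has
only finitely many left zeros. Then every zero $\beta+i\gamma$ of $L(s)$
with $|\gamma|$ sufficiently large satisfies
\[
\left|\beta-\frac12\right|<\frac{C_0k}{\ell(\gamma)}
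\sim\frac{C_0k}{d\log|\gamma|}.
\]
Moreover the Lindel\"of hypothesis
$L(\frac12+it)\ll_{L,\delta}(|t|+1)^{\delta}$ holds for every $\delta>0$.
\end{Theorem}
\begin{Remark}
For $L(s,\pi)$ it is enough to assume that $L^{(k)}(s,\pi)$ has finitely
many zeros in $0\leq\Rep(s)<1/2$; see the end of \S2.
\end{Remark}

The left zeros of $L(s)$ and $L^{(k)}(s)$ can also be compared on average,
with no hypothesis.

\begin{Theorem}\label{Thm4}
Let $d\geq1$, $k\geq1$ and $L\in\F(d,B)$. For $T\geq T_0(L,k)$ we have
\[
\sum_{|\gamma_k|\leq T}\left(\frac12-\beta_k\right)
=\sum_{|\gamma|\leq T}\left(\frac12-\beta\right)+O(kT)
\]
with an absolute implied constant. The sums run over the left zeros of
$L^{(k)}(s)$ and of $L(s)$ respectively.
\end{Theorem}

We now let the conductor grow, as in \cite{AS}. Let $N_k(L)$ be the total
number of left zeros of $L^{(k)}(s)$, which may be infinite. Let $\nu(L)$
be the number of trivial left zeros of $L(s)$, so that $\nu(L)\leq2d$.

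\begin{Theorem}\label{Thm5}
Given $d$, $B$, $k\geq1$ and $J\geq0$, there are $q_0$ and $C$ such that
the following statements hold for every $L\in\F(d,B)$ with $q\geq q_0$.
\begin{enumerate}
\item[(1)] If $L(s)$ satisfies the Riemann hypothesis, then
$N_k(L)=\nu(L)$, and each left zero of $L^{(k)}(s)$ lies within
$12dk/\log q$ of a trivial zero.
\item[(2)] If $N_k(L)\leq J$, then $L(s)$ has at most $N_k(L)$ left zeros
in $\Rep(s)\leq\frac12-C/\log q$.
\end{enumerate}
\end{Theorem}

By Theorem \ref{Thm2}, no exact converse holds for all members of our
classes when $k\geq2$. For automorphic $L$-functions, however, base change
keeps a given zero in place while the conductor tends to infinity. The
uniformity in Theorem \ref{Thm5} then gives an exact criterion.

\begin{Theorem}\label{Thm6}
Fix $n\geq2$ and $k\geq1$, and let $\pi$ run over the unitary cuspidal
automorphic representations of $\GL_n$ over all number fields. The
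following statements are equivalent.
\begin{enumerate}
\item[(i)] Every $L(s,\pi)$ satisfies the Riemann hypothesis.
\item[(ii)] For each $d$, we have $N_k(L)=\nu(L)$ for all
$L(s)=L(s,\pi)$ of degree $d$ and sufficiently large conductor.
\end{enumerate}
\end{Theorem}
\begin{Remark}
These results are criteria, and they prove no new case of the Riemann
hypothesis. The examples in Theorem \ref{Thm2} have degree zero and are not
automorphic. We have not determined the best threshold for $k\geq3$. The
cases $k=1,2$ suggest that it is $2\sqrt{k(k-1)}/\ell(\gamma)$.
\end{Remark}

In \S2 we show that $|L^{(k)}(s)|$ decays exponentially towards the
critical line unless left zeros are near. This is a local and uniform form
of the inequality for logarithmic derivatives used in \cite{LM,Yi1,AS}.
The new steps are in \S3, where we prove Theorem \ref{Thm1}. We recover
$L(s)$ from $L^{(k)}(s)$ by integrating $k$ times from the critical line.
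The functional equation bounds the $k$ constants of integration, and the
saddle point method evaluates the integral. In \S4 we prove Theorem
\ref{Thm2}, and in \S5 we deduce Theorems \ref{Thm3}--\ref{Thm6}.

\subsection*{Notation}
We write $s=\sigma+it$ and count zeros with multiplicity. The upper
half-plane is $\HH$, and $f^{\#}(z):=\overline{f(\overline z)}$. Implied
constants may depend on $d$, $B$ and the order of differentiation, unless
they are called absolute. The word ``large'' means sufficiently large in
terms of these and of the other fixed parameters.

\section{The size of $L^{(k)}(s)$ on the left of the critical line}
We begin with some standard estimates. The definition of $\ell$ gives
\begin{equation}\label{eq:slow}
|\ell(t)-\ell(t')|\leq d\log(1+|t-t'|).
\end{equation}
By Stirling's formula, uniformly in the $\mu_j$,
\begin{equation}\label{eq:X}
\frac{X'}{X}(s)=-\ell(t)+O(1)\qquad
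\text{if $|\sigma-\tfrac12|\leq2\eta$ or $|\sigma+a|\leq\tfrac32\eta$}.
\end{equation}
Likewise $X(s)\ll e^{(1/2-\sigma)\ell(t)}$ for $-21\leq\sigma\leq0$, and
the matching lower bound holds for $|\sigma+a|\leq\frac32\eta$. In the
last strip (a) and (b) give $(L'/L)(s)=-\ell(t)+O(1)$. Hence, for
$j\geq0$ and large $\ell(t)$,
\begin{equation}\label{eq:edge}
L^{(j)}(s)=(-\ell(t))^jL(s)\Big(1+O\Big(\frac1{\ell(t)}\Big)\Big),\quad
|L(s)|\asymp e^{(1/2-\sigma)\ell(t)}\quad(|\sigma+a|\leq\eta).
\end{equation}
In particular $L^{(j)}(s)\neq0$ there. The Phragm\'en--Lindel\"of principle
and Cauchy's estimate on circles of radius $1/\ell(t)$ give
\begin{equation}\label{eq:convex}
L^{(j)}(s)\ll\ell(t)^je^{(1+b-\sigma)\ell(t)/2}
\qquad(2\leq b\leq20,\ -b\leq\sigma\leq1+b).
\end{equation}

Let $\ell(T)$ be large. Then $|L^{(j)}(-a+iT)|\geq1$, and
$|L^{(j)}(s)|\leq e^{19\ell(T)}$ for $|s+a-iT|\leq12$. We apply Jensen's
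formula and the Borel--Carath\'eodory theorem as in
\cite[\S\S3.9, 9.6]{Ti}. They show that $L^{(j)}(s)$ has $O(\ell(T))$ zeros
$z$ with $|z+a-iT|\leq6$, and that for $|s+a-iT|\leq4$
\begin{equation}\label{eq:local}
\begin{aligned}
\log|L^{(j)}(s)|&=\sum_z\log|s-z|+O(\ell(T)),\\
\frac{L^{(j+1)}}{L^{(j)}}(s)&=\sum_z\frac1{s-z}+O(\ell(T)).
\end{aligned}
\end{equation}
These three implied constants are absolute.

\begin{Lemma}\label{Lem:mono}
Let $k\geq0$ and $\varepsilon>0$. There is $H=H(d,\varepsilon)$ such that
the following holds when $\ell=\ell(t_0)$ is large. Let
$s_1=\sigma_1+it$ and $s_2=\sigma_2+it$ satisfy
\[
|t-t_0|\leq1,\qquad-a+\tfrac12\eta\leq\sigma_1<\sigma_2\leq1-\sigma_1,
\qquad L^{(k)}(s_1)\neq0.
\]
Then
\[
\log\left|\frac{L^{(k)}(s_2)}{L^{(k)}(s_1)}\right|
\leq(\sigma_2-\sigma_1)
\left(-\frac\ell2+\varepsilon\ell+\sum_{\rho_k}\frac1{|s_1-\rho_k|}\right),
\]
where the sum is over the left zeros of $L^{(k)}(s)$ with
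$|\gamma_k-t_0|\leq H$ and $\beta_k<(\sigma_1+\sigma_2)/2$.
\end{Lemma}
\begin{proof}
Write $G=L^{(k)}$ and let $H\geq10$. The mean of $\log|T-\Imp z|$ over any
unit interval of $T$ is bounded below. So by \eqref{eq:local} we can choose
$T_{\pm}$ with $H-1\leq\pm(T_\pm-t_0)\leq H$ such that
\begin{equation}\label{eq:height}
\log|G(\sigma+iT_\pm)|\geq-A\ell\qquad(-a\leq\sigma\leq\tfrac12),
\end{equation}
where $A$ is absolute.

Put $\sigma_0=(\sigma_1+\sigma_2)/2$, which is at most $1/2$, and let
$s^*=2\sigma_0-\overline s$ be the reflection of $s$ in the line
$\sigma=\sigma_0$. On the rectangle $-a\leq\sigma\leq\sigma_0$,
$T_-\leq\Imp(s)\leq T_+$ we consider
\[
R(s)=e^{\ell(\sigma_0-s)}\,\frac{\overline{G(s^*)}}{G(s)}
\prod_{\rho_k}\frac{s-\rho_k}{\overline{s^*-\rho_k}},
\]
the product being over the zeros of $G$ in the interior. Zeros of $G$ on
the right side cancel in the quotient, so $R$ is holomorphic on the closed
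rectangle. Each factor of the product has modulus at most $1$.

On the right side $|R|=1$. On the left side, \eqref{eq:edge} and
\eqref{eq:convex} with $b=a$ give
\[
R(s)\ll_H e^{\ell(\sigma_0+a)}
\frac{\ell^ke^{\ell(1/2-\sigma_0)}}{\ell^ke^{\ell(1/2+a)}}=1.
\]
On the horizontal sides, \eqref{eq:convex} and \eqref{eq:height} give
$\log|R|\leq A'\ell$ with $A'$ absolute.

The width $W=\sigma_0+a$ of the rectangle lies in $[\eta/2,4]$. Put
$x=\sigma_0-\sigma_1$. By comparison with a half-strip, the harmonic
measure at $s_1$ of each horizontal side is at most
\[
\frac2\pi\arctan\frac{\sin(\pi x/W)}{\sinh(\pi(H-2)/W)}\ll_d xe^{-H/2}.
\]
That of the left side is at most $x/W$. Therefore
\[
\log|R(s_1)|\leq x\left(O_H(1)+O_d(\ell e^{-H/2})\right)
\leq2\varepsilon\ell x,
\]
if first $H$ and then $\ell$ are taken large. The lemma follows, because
$s_1^*=s_2$, $2x=\sigma_2-\sigma_1$ and
$\log|(s_2-\rho_k)/(s_1-\rho_k)|\leq2x/|s_1-\rho_k|$.
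\end{proof}

We take $\varepsilon=1/6$ and $H=H(d,1/6)$, and let
$\sigma_2\downarrow\sigma_1$. If $\ell(t)$ is large,
$-a+\eta/2\leq\sigma<1/2$ and $L^{(j)}(s)\neq0$, we obtain
\begin{equation}\label{eq:negative}
\Rep\frac{L^{(j+1)}}{L^{(j)}}(s)\leq-\frac{\ell(t)}3
+\sum_{\substack{|\gamma_j-t|\leq H\\ \beta_j\leq\sigma}}
\frac1{|s-\rho_j|},
\end{equation}
where $\rho_j$ runs over left zeros of $L^{(j)}(s)$.

Suppose that $d\geq1$, $\sigma'\leq1/2$, and that $L(s)$ has finitely many
zeros in $-a<\sigma<\sigma'$. By \eqref{eq:edge}, \eqref{eq:negative} and
induction, so has every derivative. For $L(s,\pi)$ we may take $\sigma'=0$,
which justifies the remark after Theorem \ref{Thm3}.

\section{Recovering $L(s)$ from $L^{(k)}(s)$}
This section contains the proof of Theorem \ref{Thm1}. We first show that
on the critical line the derivatives of order less than $k$ are controlled
by the next $k$ derivatives.

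\begin{Lemma}\label{Lem:jet}
Let $k\geq1$, let $\ell=\ell(t_0)$ be large, and let $s_0=\frac12+it$ with
$|t-t_0|\leq1$. Then
\[
\max_{0\leq j<k}\ell^{-j}|L^{(j)}(s_0)|
\leq8^k\max_{k\leq j<2k}\ell^{-j}|L^{(j)}(s_0)|.
\]
\end{Lemma}
\begin{proof}
Define a linear form $\Phi$ on the polynomials of degree less than $2k$ by
$\Phi(x^j)=(-\ell)^{-j}L^{(j)}(s_0)$. Let $M$ and $M'$ be the maxima of
$|\Phi(x^j)|$ over $0\leq j<2k$ and over $k\leq j<2k$. By \eqref{eq:X},
$X^{(j)}(s_0)=(-\ell)^jX(s_0)(1+O(1/\ell))$. Also $|X(s_0)|=1$.
Differentiating (b) therefore gives
\begin{equation}\label{eq:reflect}
\Phi(p(x))=X(s_0)\,\overline{\Phi(p(1-x))}+O(\|p\|M/\ell)
\end{equation}
for $p(x)=x^j$, and hence for every real polynomial $p$ of degree less
than $2k$. Here $\|p\|$ is the sum of the absolute values of the
coefficients.

Fix $j<k$, and let $v(x)$ be the part of degree less than $k$ of the power
series $x^j(1-x)^{-k}$. Then
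\[
x^j=x^ku(x)+(1-x)^kv(x)
\]
with $\deg u<k$. We have $\|v\|\leq\binom{2k-1}{k-1}\leq4^{k-1}$, so that
$\|u\|$ and $\|v(1-x)\|$ are at most $8^k/4$. Applying \eqref{eq:reflect}
to $(1-x)^kv(x)$, we find
\[
|\Phi(x^j)|\leq|\Phi(x^ku(x))|+|\Phi(x^kv(1-x))|+O(M/\ell)
\leq\tfrac128^kM'+O(M/\ell).
\]
Hence $M\leq8^kM'$ when $\ell$ is large.
\end{proof}

In the rest of this section we write $G=L^{(k)}$ and $c=-G'/G$.

\begin{Proposition}\label{Prop:saddle}
There is an absolute constant $C_1\geq1$ with the following property. Let
$k\geq1$, let $s=\sigma+it$ with $\ell=\ell(t)$ large, and let
$0<r\leq\min\{1,\frac12-\sigma\}$. Suppose that $G$ has no zeros in the
disc $D=\{w:|w-s|<r\}$ and that
\begin{equation}\label{eq:decay}
|G(w+x)|\leq e^{-\ell x/3}|G(w)|
\qquad(w\in D,\ 0\leq x\leq1-2\Rep w).
\end{equation}
Then $\Rep c\geq\ell/3$ on $D$. Put $\lambda=|c(s)|$, and suppose further
that
\begin{equation}\label{eq:room}
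\lambda r\geq C_1k\log(9\lambda/\ell).
\end{equation}
Then the equation $hc(s+h)=k$ has exactly one root with $|h|<2k/\lambda$.
This root is simple, $s+h\in D$, and
\begin{equation}\label{eq:saddle}
L(s)=\left(-\frac{eh}{k}\right)^kG(s+h)(1+\vartheta),
\qquad|\vartheta|\leq\frac12.
\end{equation}
In particular $L(s)\neq0$.
\end{Proposition}
\begin{proof}
Letting $x\downarrow0$ in \eqref{eq:decay} gives $\Rep c\geq\ell/3$. Thus
$\lambda\geq\ell/3$, and $\Lambda:=\lambda r/k$ is at least $C_1$. Since
$\Rep c>0$, the $m$-th Taylor coefficient of $c$ at $s$ has modulus at
most $2\lambda r^{-m}$. Hence
\begin{equation}\label{eq:Cara}
|c(w)|\leq3\lambda,\qquad|c'(w)|\leq8\lambda/r\qquad(|w-s|\leq r/2).
\end{equation}
We take $C_1\geq64$. For $|h|\leq2k/\lambda$ we have
$|hc(s+h)-hc(s)|\leq32k/\Lambda\leq k/2$. Rouch\'e's theorem gives the
unique simple root $h$, and $|h|\geq k/(2\lambda)$.

Let $\theta\leq1/128$ be a positive absolute constant to be chosen below.
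We take $C_1\geq3/\theta$ and put
\[
Y=\theta\Lambda,\qquad s_1=s+Yh,\qquad
\delta=\tfrac12-\Rep s_1,\qquad s_0=s_1+\delta.
\]
Then $Y\geq3$, $|s_1-s|\leq r/4$ and $\delta\geq3r/4$, and $s_0$ lies on
the critical line. Taylor's formula at $s_0$ reads $L(s)=P+I_1+I_2$, where
\begin{gather*}
P=\sum_{j<k}\frac{L^{(j)}(s_0)}{j!}(s-s_0)^j,\\
I_1=\int_{s_0}^{s_1}\frac{(s-w)^{k-1}}{(k-1)!}G(w)\,dw,\qquad
I_2=\int_{s_1}^{s}\frac{(s-w)^{k-1}}{(k-1)!}G(w)\,dw.
\end{gather*}

We start with $I_2$, which gives the main term. Put $\Psi(x)=x-1-\log x$,
so that $\Psi(x)\geq(x-1)^2/(2Y)$ for $0<x\leq Y$. In this range the choice
of $h$ and \eqref{eq:Cara} give
\begin{equation}\label{eq:ray}
\begin{gathered}
G(s+xh)=G(s+h)e^{-k(x-1)+E(x)},\\
|E(x)|\leq\frac{16k}{\Lambda}(x-1)^2\leq32\theta k\Psi(x)
\leq\frac{k\Psi(x)}4.
\end{gathered}
\end{equation}
Consequently $|e^{E(x)}-1|\leq128\theta e^{k\Psi(x)/2}$ and
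\[
I_2=\frac{(-h)^kG(s+h)}{\Gamma(k)}
\int_0^Ye^{-k\Psi(x)+E(x)}\frac{dx}x.
\]
For $y>0$ let
\[
K(y)=\int_0^\infty e^{-y\Psi(x)}\frac{dx}{x}=(e/y)^y\Gamma(y).
\]
The integral in $I_2$ differs from $K(k)$ by at most
$(128\theta+e^{-\Psi(Y)/2})K(k/2)$. By Stirling's formula, $K(k/2)/K(k)$ is
bounded by an absolute constant. We fix $\theta$ small and then take $C_1$
large, so that
\begin{equation}\label{eq:main}
|I_2-\mathcal M|\leq\tfrac14|\mathcal M|,\qquad
\mathcal M:=(-eh/k)^kG(s+h).
\end{equation}
We have $|\mathcal M|\geq\lambda^{-k}|G(s+h)|$. Thus \eqref{eq:ray} with
$x=Y$ gives
\begin{equation}\label{eq:end}
|G(s_1)|\leq e^{-kY/2}|G(s+h)|\leq e^{-kY/2}\lambda^k|\mathcal M|.
\end{equation}

We turn to $I_1$. Since $Y|h|\leq6kY/\ell$, the inequality
\eqref{eq:decay} gives
\begin{equation}\label{eq:I1}
|I_1|\leq|G(s_1)|\int_0^\infty
\frac{(x+Y|h|)^{k-1}}{(k-1)!}e^{-\ell x/24}dx
\leq\left(\frac{24}\ell\right)^ke^{kY/4}|G(s_1)|.
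\end{equation}

It remains to bound $P$. Let $|w-s_0|\leq k/\lambda$, and put
$w'=\Rep s_1+i\Imp w$. As $k/\lambda\leq r/4$, we have $|w'-s|\leq r/2$,
and \eqref{eq:Cara} gives $|G(w')|\leq e^{3k}|G(s_1)|$. Moreover $w=w'+x$
with $0\leq\delta-k/\lambda\leq x\leq2\delta$. By \eqref{eq:decay},
\[
|G(w)|\leq e^{4k-\ell\delta/3}|G(s_1)|.
\]
Cauchy's estimate now gives
$|G^{(m)}(s_0)|\leq\lambda^me^{4k-\ell\delta/3}|G(s_1)|$ for $m<k$. By
Lemma \ref{Lem:jet},
\[
|L^{(j)}(s_0)|\leq8^k\ell^{j-k}(3\lambda/\ell)^k
e^{4k-\ell\delta/3}|G(s_1)|\qquad(j<k).
\]
We have $|s-s_0|\leq4\delta/3$ and
$\sum_{j<k}(4\ell\delta/3)^j/j!\leq4^ke^{\ell\delta/3}$. Therefore
\begin{equation}\label{eq:P}
|P|\leq(96e^4\lambda/\ell^2)^k|G(s_1)|.
\end{equation}

From \eqref{eq:end}--\eqref{eq:P} and $\lambda/\ell\geq1/3$ we obtain
\[
|P|+|I_1|\leq\left(C_2(\lambda/\ell)^2e^{-Y/4}\right)^k|\mathcal M|
\]
with $C_2$ absolute. By \eqref{eq:room},
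$Y\geq\theta C_1\log(9\lambda/\ell)$. So the right-hand side is at most
$|\mathcal M|/4$ once $C_1$ is large enough. Together with
\eqref{eq:main}, this proves \eqref{eq:saddle}.
\end{proof}

We now fix
\[
C_0=4C_1,\qquad\varepsilon=\frac1{18C_0k},\qquad H=H(d,\varepsilon),
\]
and take $\ell_0$ large. Let $\mathcal G$ be the set of $s$ such that
\[
\ell(t)\geq\ell_0,\qquad
-a+\frac34\eta\leq\sigma\leq\frac12-\frac{C_0k}{\ell(t)},\qquad
S_k(s;H)\leq\varepsilon\ell(t).
\]

\begin{Corollary}\label{Cor:log}
Neither $L(s)$ nor $L^{(k)}(s)$ vanishes on $\mathcal G$, and their
quotient has a continuous logarithm on $\mathcal G$.
\end{Corollary}
\begin{proof}
Let $s\in\mathcal G$, $\ell=\ell(t)$ and $r=C_0k/\ell$. Each zero occurring
in $S_k(s;H)$ is at distance at least $1/(\varepsilon\ell)\geq2r$ from $s$.
So $G$ has no zeros in $D$, and $|w-\rho_k|\geq|s-\rho_k|/2$ for $w\in D$.
Since $3\varepsilon\leq1/6$, Lemma \ref{Lem:mono} with $t_0=t$ gives
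\eqref{eq:decay}. The condition \eqref{eq:room} follows from the inequality
$\log(9x)\leq4x$. Hence \eqref{eq:saddle} holds, and we rewrite it as
\[
\frac{L(s)}{G(s)}=(-e)^kc(s+h)^{-k}
\exp\left(-\int_s^{s+h}c(w)\,dw\right)(1+\vartheta).
\]
The root $h$ is simple and unique, so it depends continuously on
$s\in\mathcal G$. The same is then true of $\vartheta$. Both $c(s+h)$ and
$1+\vartheta$ have positive real part, so every factor has a continuous
logarithm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
By \eqref{eq:edge} we have $\beta>-a+\eta$. By Corollary \ref{Cor:log} we
have $\rho\notin\mathcal G$. In view of \eqref{eq:deep}, this means that
$S_k(\rho;H)>\varepsilon\ell(\gamma)$.
\end{proof}

\section{The optimal threshold}
To prove Theorem \ref{Thm2} we rescale by the mean spacing of the zeros.
This leads to an extremal problem for entire functions, which we solve
first.

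An entire function $A$ is of \emph{P\'olya class} if it has no zeros in
$\HH$ and
\begin{equation}\label{eq:Polya}
|A(x+iy_2)|\leq|A(x+iy_1)|\qquad(x\in\R,\ |y_2|\leq y_1).
\end{equation}
Such a function is a locally uniform limit of polynomials without zeros in
$\HH$; see \cite[\S7]{dB}. We also use two consequences of the Herglotz
representation. If $g$ is holomorphic with $\Imp g\geq0$ on $\HH$, then the
following limit exists, and
\begin{equation}\label{eq:Herglotz}
0\leq\lim_{\tau\downarrow0}(-i\tau g(i\tau))\leq\Imp g(i).
\end{equation}
In particular $g(i\tau)\ll_g1/\tau$ for $0<\tau\leq1$. The upper bound in
\eqref{eq:Herglotz} is a form of Julia's lemma.

\begin{Proposition}\label{Prop:Julia}
Let $f$ be an entire function which is real on $\R$. Suppose that
$A=f+2if'-f''$ is of P\'olya class. Then every zero of $f$ satisfies
$|\Imp z|\leq\sqrt2$.
\end{Proposition}
\begin{proof}
Let $z_0\in\HH$ be a zero of $f$. Since $A\not\equiv0$, the function $f$ is
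not constant. Choose polynomials $P_n\to A$ without zeros in $\HH$. The
real polynomials $p_n=(P_n-P_n^\#)/(4i)$ tend to $f'$. For large $n$ they
have only real zeros, because $|P_n^\#/P_n|\leq1$ on $\HH$. Hence $f'\neq0$
on $\HH$, and $U=-f''/f'$ satisfies $\Imp U\geq0$ there. By
\eqref{eq:Polya} the same is true of
\[
V=\frac{f-f''}{f'}=2i\,\frac{A+A^\#}{A-A^\#}.
\]

Following the geometric point of view of \cite{Sp}, we study a branch of
the inverse of $f$. The polynomials $f_n(z)=f(0)+\int_0^zp_n$ tend to $f$
and have zeros $z_n\to z_0$. Let $\psi_n$ be the branch of $f_n^{-1}$ with
$\psi_n(0)=z_n$. All critical values of $f_n$ are real, so $\psi_n$
continues to both open half-planes. It takes no real value there, and so
it maps both of them into $\HH$.

Let $I_n\ni0$ be the largest open real interval along which $\psi_n$
continues with values in $\HH$. At a finite endpoint of $I_n$ the limit of
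$\psi_n$ is real, because $f_n'\neq0$ on $\HH$. If $I_n$ were bounded, the
arc $\psi_n(I_n)$ and a real segment would enclose a domain on whose
boundary $\Imp f_n=0$, which is impossible. Liouville's theorem excludes
$I_n=\R$. Passing to a subsequence, and changing the sign of $f$ if
necessary, we may assume that $I_n=(-\infty,b_n)$ with $b_n>0$.

The function $\phi_n(\xi)=\psi_n(b_n(1+\xi^2))$ maps $\HH$ into $\HH$. It
satisfies $\phi_n(i)=z_n$ and $f_n'(z_n)\phi_n'(i)=2ib_n$. Along a further
subsequence $\phi_n\to\phi$ and $b_n\to b\geq0$, where $\phi:\HH\to\HH$
and
\begin{equation}\label{eq:inverse}
\phi(i)=z_0,\qquad f(\phi(\xi))=b(1+\xi^2).
\end{equation}

We claim that $\phi(i\tau)$ has no limit in $\HH$ as $\tau\downarrow0$.
Suppose that it tends to $z_1\in\HH$. Then $f(z_1)=b$ and $f'(z_1)\neq0$.
For large $n$, the polynomial $f_n$ is injective on a fixed disc
$D_1\subset\HH$ about $z_1$, and $f_n(D_1)$ contains a fixed disc $D_2$
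about $b$. Fix a small $\tau>0$. For large $n$, the points $b_n$ and
$b_n(1-\tau^2)$ lie in $D_2$, and $\psi_n$ maps the second one into $D_1$.
So $\psi_n$ continues beyond $b_n$ with values in $D_1$. This contradicts
the definition of $I_n$, and the claim follows. In particular $\phi$ is not
constant, so that $b>0$.

By \eqref{eq:inverse},
\[
\frac{(1+\xi^2)\phi'(\xi)}{2\xi}=\frac f{f'}(\phi(\xi))
=V(\phi(\xi))-U(\phi(\xi)).
\]
At $\xi=i\tau$ the right-hand side is $O_f(1/\tau)$. Hence $\phi'(i\tau)$
is bounded as $\tau\downarrow0$. It follows that
$\phi(i\tau)=x_0+O_f(\tau)$ for some $x_0$, which is real by the claim.

We apply \eqref{eq:Herglotz} to $g=-1/(\phi-x_0)$. The limit $m$ is
positive, and
\[
\phi(i\tau)-x_0\sim\frac{i\tau}m,\qquad
m\leq\frac{\Imp z_0}{|z_0-x_0|^2}\leq\frac1{\Imp z_0}.
\]
Comparing the first relation with \eqref{eq:inverse}, we find $f(x_0)=b$,
$f'(x_0)=0$ and $f''(x_0)=2bm^2$. So $V$ has at most a simple pole at
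$x_0$, with residue $1/(2m^2)-1$. This residue is nonpositive, since
$\Imp V\geq0$ on $\HH$. Hence $\Imp z_0\leq1/m\leq\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2} (1)]
Suppose that the assertion fails for a constant $2\Delta>2\sqrt2$. For each
large $n$ let $H_n$ exceed both $H(d,1/n)$ and the number $H$ of Theorem
\ref{Thm1}. Then there are $L_n\in\F(d,B)$ and a left zero
$w_n=\frac12-2y_n/\ell_n+it_n$ of $L_n(s)$ such that
\[
y_n\geq\Delta,\qquad S_2(w_n;H_n)\leq\ell_n/n.
\]
Here $\ell_n=\ell(t_n)\geq n$ may be taken as large as we please in terms
of $n$. Theorem \ref{Thm1} gives $y_n\leq C_0$ for large $n$.

Let $|w-w_n|\leq n/(2\ell_n)$ and $\Rep w<1/2$. Then $L_n''(w)\neq0$, and
Lemma \ref{Lem:mono} gives
\begin{equation}\label{eq:decayn}
|L_n''(w+x)|\leq e^{-(1/2-3/n)\ell_nx}|L_n''(w)|
\qquad(0\leq x\leq1-2\Rep w).
\end{equation}
We apply Proposition \ref{Prop:saddle} with $s=w_n$ and $r=2/\ell_n$. Since
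$L_n(w_n)=0$, the inequality \eqref{eq:room} must fail. Hence
$-\ell_n^{-1}L_n'''/L_n''$ is bounded at $w_n$.

We substitute $s=\frac12+it_n+2iz/\ell_n$, so that $\sigma<1/2$ corresponds
to $z\in\HH$ and $w_n$ to $iy_n$. Put
\[
f_n(z)=\kappa_ne^{iz}L_n(s),\qquad
A_n(z)=(f_n+2if_n'-f_n'')(z)=4\kappa_n\ell_n^{-2}e^{iz}L_n''(s).
\]
We choose $\kappa_n$ such that $|A_n(iy_n)|=1$ and
$\kappa_nX(\frac12+it_n)=\overline{\kappa_n}$, where $X$ belongs to $L_n$.
By (b) and \eqref{eq:X}, $f_n=(1+o(1))f_n^\#$ on compact sets. By
\eqref{eq:decayn}, the functions $A_n$ satisfy \eqref{eq:Polya} on compact
sets up to a factor $1+o(1)$.

On each compact subset of $\HH$, the function $-\ell_n^{-1}L_n'''/L_n''$
has positive real part for large $n$. It is bounded at $iy_n$, and so it is
locally uniformly bounded on $\HH$. Thus the $A_n$ are locally uniformly
bounded on $\HH$, and then on $\C$ by the approximate form of
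\eqref{eq:Polya}. Lemma \ref{Lem:jet} and Cauchy's estimate show that
$f_n(0)$ and $f_n'(0)$ are bounded. Hence the $f_n$ are locally uniformly
bounded too.

A subsequence converges to an entire function $f=f^\#$ with $f(iy)=0$ for
some $y\geq\Delta$. The function $A=f+2if'-f''$ satisfies $|A(iy)|=1$, and
by Hurwitz's theorem it is of P\'olya class. This contradicts Proposition
\ref{Prop:Julia}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2} (2)]
For a large integer $N$ we put
\[
P_N(x)=(1+x)^{N-2}\left(1-2x\cosh(2\Delta/N)+x^2\right).
\]
Then
\[
Q_N(x)=N^{-k}(1+x)^{k+2-N}\left(x\frac d{dx}\right)^kP_N(x)
\]
is a monic polynomial of degree $k+2$, and it tends to $x^k(1-x)^2$ as
$N\to\infty$. So $k$ of its zeros tend to $0$. To locate the other two, we
note that $N^22^{-N}P_N(e^{2w/N})\to e^w(w^2-\Delta^2)$ locally uniformly.
The $k$-th derivative of the limit is
\[
e^w\left(w^2+2kw+k(k-1)-\Delta^2\right),
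\]
and its zeros $-k\pm\sqrt{k+\Delta^2}$ are negative. By Hurwitz's theorem
we can fix $N$ such that all zeros of $Q_N$ lie in $|x|<1$.

The polynomial $(x\,d/dx)^kP_N$ has no other zeros except $x=-1$. To move
this one, replace $(1+x)^{N-2}$ in $P_N$ by a nearby monic real palindromic
polynomial with distinct zeros on the unit circle, and call the result $P$.
We claim that $(x\,d/dx)^kP$ has no zeros in $|x|\geq1$. By continuity it
suffices to consider a small disc about $-1$. Each $R_j=(x\,d/dx)^jP$ with
$j\leq k$ has $N-2-j$ zeros very close to $-1$, while its other $j+2$ zeros
are near $0$ or $1$. Suppose that the former zeros lie in $|x|\leq1$. For
$x$ in the disc with $|x|\geq1$ and $R_j(x)\neq0$, every zero $z$ of $R_j$
then satisfies $\Rep(x/(x-z))>0$, so that $R_{j+1}(x)\neq0$. The zeros of
$P$ are simple, so $R_1$ does not vanish at them either. The claim follows
by induction on $j$.

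Finally put $L(s)=P(p^{1/2-s})$, where $p$ is a large integer. Since
$P(0)=1$ and $P(x)=x^NP(1/x)$, we have $L\in\F(0,2)$ with $q=p^N$. This
function vanishes at $\frac12-2\Delta/\log q$, and $L^{(k)}(s)\neq0$ for
$\sigma\leq1/2$.
\end{proof}

\section{Speiser's theorem for $L^{(k)}(s)$}
We first treat a fixed function $L(s)$ of degree $d\geq1$.

\begin{proof}[Proof of Theorem \ref{Thm3}]
By (a) and (b), the zeros of $L(s)$ with $|\gamma|$ large lie in
$-1<\sigma<2$ and are symmetric about the critical line. For these zeros
the sum $S_k(\rho;H)$ is empty, so Theorem \ref{Thm1} gives the first
assertion.

Let $\delta>0$. We now know that $L(s)\neq0$ if
$\sigma\geq\frac12+\delta$ and $|t|$ is large. Littlewood's argument
\cite[\S14.2]{Ti}, which uses the Borel--Carath\'eodory theorem and the
three circles theorem, gives $\log|L(\frac12+2\delta+it)|=o(\log|t|)$. The
Lindel\"of hypothesis follows from (b) and the Phragm\'en--Lindel\"of
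principle, since $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm4}]
We consider $t>0$, the case $t<0$ being the same. Fix a large $T_1$. We
apply Littlewood's lemma \cite[\S9.9]{Ti} to $L^{(k)}/L$ on the rectangle
$-a\leq\sigma\leq1/2$, $T_1\leq t\leq T$, continuing the logarithm from the
left side. That side is evaluated by \eqref{eq:edge}, and the horizontal
sides contribute $O_{L,k}(\log T)$ by \eqref{eq:local}. The difference of
the two sums over positive ordinates is therefore
\[
\frac1{2\pi}\int_{T_1}^T
\log\left|\frac{L^{(k)}(\frac12+it)}{\ell(t)^kL(\frac12+it)}\right|dt+o(T).
\]
Put $r_j(t)=\ell(t)^{-1}|(L^{(j+1)}/L^{(j)})(\frac12+it)|$. The integrand
equals $\sum_{j<k}\log r_j(t)$. By Lemma \ref{Lem:jet} it is at least
$-k\log8-\sum_{k\leq j<2k}\log^+r_j(t)$. So it suffices to bound the
integral of $\log^+r_j$ over each unit interval by an absolute constant.

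For any $z_1,\dots,z_m\in\C$ and $y>0$, the set of real $t$ with
$|\sum_i(t-z_i)^{-1}|>y$ has measure $O(m/y)$ with an absolute constant;
see \cite[\S5.6]{BE}. By \eqref{eq:local}, the part of a unit interval on
which $r_j(t)>y$ thus has measure $O(1/y)$. This gives the required bound.
\end{proof}

We now let the conductor be large. Since $\ell(t)\geq\log q$, the results
of \S\S2 and 3 apply at every height.

\begin{proof}[Proof of Theorem \ref{Thm5}]
We first prove (1). Put $\delta_j=12dj/\log q$. We show by induction on
$j\leq k$ that $N_j(L)=\nu(L)$, and that each left zero of $L^{(j)}(s)$
lies within $\delta_j$ of a trivial left zero. For $j=0$ this is the
hypothesis.

Assume it for some $j<k$. Let $\mathcal U$ be the union of the open discs
of radius $\delta_{j+1}$ about the trivial left zeros. Its closure lies in
the strip $-a+\eta<\sigma<1/2$. At a point of this strip outside
$\mathcal U$, the sum in \eqref{eq:negative} is at most $(\log q)/6$. Hence
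$\Rep(L^{(j+1)}/L^{(j)})<0$ there, and in particular on
$\partial\mathcal U$. Together with \eqref{eq:edge}, this shows that all
left zeros of $L^{(j+1)}(s)$ lie in $\mathcal U$. The argument principle
gives $N_{j+1}(L)=N_j(L)$, and the induction is complete.

For (2) we take $\varepsilon$ and $\mathcal G$ from Corollary
\ref{Cor:log}, and put $C=C_0k+2J^2/\varepsilon$. Let $\mathcal U$ now be
the union of the open discs of radius $J/(\varepsilon\log q)$ about the
left zeros of $L^{(k)}(s)$. Every point of the strip
\begin{equation}\label{eq:strip}
-a+\frac34\eta\leq\sigma\leq\frac12-\frac{C_0k}{\log q}
\end{equation}
outside $\mathcal U$ belongs to $\mathcal G$. Let $\mathcal V$ be the union
of the components of $\mathcal U$ which meet the half-plane
$\sigma\leq\frac12-C/\log q$. By \eqref{eq:edge} and Corollary
\ref{Cor:log}, $\mathcal V$ contains all left zeros of $L(s)$ in this
half-plane.

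Each component has diameter at most $2J^2/(\varepsilon\log q)$, and the
centres of the discs satisfy $\sigma>-a+\eta$. So the closure of
$\mathcal V$ lies in \eqref{eq:strip}, and
$\partial\mathcal V\subset\mathcal G$. Thus $L/L^{(k)}$ has a continuous
logarithm on $\partial\mathcal V$. By the argument principle, $L(s)$ and
$L^{(k)}(s)$ have equally many zeros in $\mathcal V$. This number is at
most $N_k(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm6}]
Theorem \ref{Thm5} (1) shows that (i) implies (ii).

Conversely, assume (ii). Let $\pi$ be defined over $F$, and suppose that
$L(\rho,\pi)=0$ with $\beta=\Rep\rho>1/2$. For a large prime $p$ put
$E=F(\sqrt p)$, and let $\chi$ be the quadratic character attached to
$E/F$. At the places above $p$, the representation $\pi$ is unramified and
$\chi$ is ramified. So $\pi\not\cong\pi\otimes\chi$. By the theorem of
Arthur and Clozel \cite[Chapter 3, Theorems 4.2 and 5.1]{AC}, the base
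change $\pi_E$ is then a unitary cuspidal representation of $\GL_n$ over
$E$, and
\[
L(s):=L(s,\pi_E)=L(s,\pi)L(s,\pi\otimes\chi).
\]
The degree $d=2n[F:\Q]$ of $L(s)$ does not depend on $p$. Its conductor is
at least the absolute discriminant of $E$, and so it tends to infinity
with $p$.

Since $L(\rho)=0$, the function $L(s)$ vanishes at $1-\overline\rho$ to a
higher order than $X(s)$ does. Hence $L(s)$ has at least $\nu(L)+1$ left
zeros in the half-plane $\sigma\leq\max\{1-\beta,\frac12-4\eta\}$, which is
independent of $p$. For large $p$, (ii) gives $N_k(L)=\nu(L)\leq2d$. This
contradicts Theorem \ref{Thm5} (2) with $J=2d$.
\end{proof}

\end{document}
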